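\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{The Number of Maximum Cuts of a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $1/n\le p\le 1/2$, the maximum cuts of the random graph $G_{n,p}$ typically agree on all but $O(1/p)$ vertices, and that this is best possible: for small $p$ there are $2^{\Theta(1/p)}$ maximum cuts. In particular, the number of maximum cuts of $G_{n,1/2}$ is bounded in probability. We also show that it equals one with probability bounded away from $0$ and $1$. The best earlier bound on the number of undecided vertices was $O(\sqrt{n/p})$. Our results disprove the prediction of Hoshen, Samotij and Zhukovskii that this bound is sharp, and settle their question about uniqueness.

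The proof rests on an analysis of the vertices whose neighborhoods are split almost evenly by a maximum cut. We show that, although the graph itself selects these vertices, they span a subgraph that looks random.
\end{abstract}

\section{Introduction}

Many extremal theorems determine the extremal object as well as the extremal value. Mantel's theorem, for instance, says that the largest triangle-free subgraphs of a complete graph are precisely its maximum cuts. Babai, Simonovits and Spencer~\cite{BSS} showed that the same holds a.a.s.\ (asymptotically almost surely) in $G_{n,1/2}$. Brightwell, Panagiotou and Steger~\cite{BPS} extended this to $p\ge n^{-c}$, and DeMarco and Kahn~\cite{DKM} to $p\ge C\sqrt{\log n/n}$. The sharp threshold was found in~\cite{HS,HSZ}. These results describe the extremal subgraphs of a random graph in terms of its maximum cuts. They leave open how many maximum cuts there are, and how much they can differ.

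Let $b(G)$ be the size of a maximum cut of a graph $G$ on $V=[n]$, and let $\mu(G)$ be the number of maximum cuts, regarded as unordered bipartitions. We use the terminology of~\cite{BPS}. The \emph{gap} of a cut is $b(G)$ minus its size. The \emph{distance} of two cuts is the least number of vertices that must be moved to turn one into the other. The \emph{canonical} cut $\Pi^*(G)$ is the first maximum cut in some fixed ordering of all bipartitions. For an integer $d\ge0$, let
\begin{itemize}
\item $\rho_d(G)$ be the largest distance from $\Pi^*(G)$ of a cut with gap at most $d$, and
\item $X_d(G)$ be the complement of a largest vertex set on which all cuts with gap at most $d$ induce the same bipartition.
\end{itemize}
Thus $V\setminus X_0$ is the \emph{backbone}, or \emph{core}, of $G$. Both $\rho_0$ and $\log_2\mu$ are at most $|X_0|$.

The main tool of~\cite{BPS}, proved there for the uniform random graph, is that $\rho_d$ is typically $O((d+1)^4\sqrt{n/p})$ for $d$ not too large. The authors suggested that a large backbone should exist as well. Building also on~\cite{DKT}, Hoshen, Samotij and Zhukovskii confirmed this. The following result is from~\cite{HSZ}.

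\begin{theorem}\label{thm:HSZ}
If $1/n\ll p\le 1/2$ and $\omega\to\infty$, then a.a.s.\ $|X_0(G_{n,p})|\le\omega\sqrt{n/p}$.
\end{theorem}

They also proved that $\E|X_0|=\Omega(\sqrt{n/p})$, and predicted that $|X_0|=\Omega(\sqrt{n/p})$ holds a.a.s. They pointed out that it was not even known whether the probability of a unique maximum cut is bounded away from one.

In this paper we determine the typical order of all three parameters, for all densities up to $1/2$. It is much smaller than predicted, and it does not depend on $n$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $C$ such that, whenever $n\ge C$ and $1/n\le p\le1/2$, the following holds with probability at least $1-\eps$. Each of
\[
|X_0(G_{n,p})|,\qquad \rho_0(G_{n,p}),\qquad \log_2\mu(G_{n,p})
\]
lies between $\lfloor 1/(Cp)\rfloor$ and $C/p$.
\end{theorem}

For constant $p$ the lower bound is empty, and the next result takes its place.

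\begin{theorem}\label{thm:unique}
For every fixed $p\in(0,1/2]$ there is a $c>0$ such that, for all large $n$,
\[
c\le\Pr[G_{n,p}\text{ has a unique maximum cut}]\le1-c.
\]
\end{theorem}

In a connected graph, distinct cuts have distinct edge sets. By~\cite{DKM}, for $C\sqrt{\log n/n}\le p\le 1/2$ the number of maximum triangle-free subgraphs of $G_{n,p}$ is therefore a.a.s.\ equal to $\mu(G_{n,p})$, and both theorems apply to it.

Here is an overview of the proof. The \emph{margin} of a vertex is the number of its edges across $\Pi^*$ minus the number of its other edges. Let $N(u)$ be the number of vertices with margin at most $u$. If $k$ such vertices span a random-looking graph, then moving a well-chosen subset of them gains about $k\sqrt{pk}$ edges and loses at most $ku$. This suggests that $N(u)=O(u^2/p)$. It is the marginal stability heuristic for spin glasses, due to Thouless, Anderson and Palmer~\cite{TAP} and Palmer and Pond~\cite{PP}. (See also the simulations of Boettcher~\cite{Boe}, which indicate an entropy per vertex inversely proportional to the degree for spin glasses on random regular graphs of even degree.)

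There are three obstacles to making this rigorous. First, the vertices of small margin depend on the whole graph. A union bound over their possible positions loses a factor $\log(np)$, which we cannot afford. We replace it by a switching that removes irregularities without changing $\Pi^*$. Second, the heuristic says nothing if all these vertices lie on one side of the cut. Third, a bound on the distance between maximum cuts does not bound the total number of vertices that they move. We overcome the last two obstacles by changing the order of the argument. Control of one side turns out to be enough to bound $\rho_d$. A second switching converts this into a bound on $|X_d|$, and only then do we bound $N(u)$. The outcome is the following.

\begin{theorem}\label{thm:tails}
There are constants $C$ and $C_d$, for $d\ge0$, such that $G_{n,p}$ satisfies the following for all $p\le1/2$, $k\ge2/p$, $d\ge0$ and $u\ge1$:
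\begin{align*}
\text{\rm(a)}\quad&\Pr[\rho_d>k]\le C(d+1)\,(pk)^{-1/2}\log^3(pk),\\
\text{\rm(b)}\quad&\Pr[|X_d|>k]\le C_d\,(pk)^{-1/2}\log^{C_d}(2pk),\\
\text{\rm(c)}\quad&\Pr[N(u)>k]\le Cu\,(pk)^{-1/2}\log^C(2pk).
\end{align*}
\end{theorem}

By (a), the cuts with gap at most $d$ typically lie within distance $d^{2+o(1)}/p$ of each other. The exponent $1/2$ in (b) cannot be improved, because $\E|X_0|=\Omega(\sqrt{n/p})$. We see that this expectation comes from rare graphs. For the lower bounds, we decrease margins one edge at a time, and use a conditional form of (a) to show that this is seldom obstructed.

Our switching relies on there being only two parts. We expect Theorem~\ref{thm:main} to hold for maximum $r$-cuts with $r\ge3$ too, but we do not prove this.

\medskip
\noindent{\bf Outline of the Paper.}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:soft} we study the edges between vertices of small margin, and in Section~\ref{sec:dist} we bound $\rho_d$ under a weak assumption on the margins. Theorem~\ref{thm:tails} is proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:main} and~\ref{thm:unique} in Section~\ref{sec:lower}.

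\section{Preliminaries \& Notation}\label{sec:prelim}

Throughout, $p\le1/2$ and $\Delta:=np$. Theorem~\ref{thm:tails} is trivial for bounded $\Delta$, so we assume that $\Delta$ exceeds a large constant, except where we say otherwise. We may also assume $d\le n$. The letters $c,C$ denote positive constants that may change from line to line, and $x\lesssim y$ means $x\le Cy$. We write $\nu$ for any quantity bounded by $n^{O(1)}e^{-n}$, and $\E[X;\cE]$ for $\E[X1_{\cE}]$. A \emph{dyadic} number is one of $1,2,4,\dots$.

Let $G$ be a graph with adjacency matrix $(g_{uv})$, and let $\Pi^*(G)=(A,B)$, where $1\in A$. We call $A$ and $B$ the \emph{sides}. Put $\pi_v=1$ on $A$, $\pi_v=-1$ on $B$, and $J_{uv}=-\pi_u\pi_vg_{uv}$. For $U,W\subseteq V$, let $e(U,W)$ and $J(U,W)$ be the sums of $g_{uv}$ and of $J_{uv}$ over $U\times W$, and set
\[
\disc(U,W):=e(U,W)-p|U||W|,\qquad d_W(v):=e(\{v\},W).
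\]
The margin of $v$ is $h_v=J(\{v\},V)\ge0$, and $h(U):=\sum_{v\in U}h_v$. Moving the vertices of a set $T$ to their opposite sides gives a cut whose gap is
\begin{equation}\label{eq:gap}
\gap(T):=J(T,V\setminus T)=h(T)-J(T,T)\ge0.
\end{equation}

A change of one pair is \emph{favorable} if it adds an edge across $\Pi^*$ or deletes an edge inside a side. We shall often use the following observation, which extends the monotonicity exploited in~\cite{BPS}.

\begin{lemma}\label{lem:mono}
Suppose that $G$ is changed to $G'$ so that none of the numbers $J(T,V\setminus T)$, computed with respect to $\Pi^*(G)$, decreases. Then $\Pi^*(G')=\Pi^*(G)$, and no margin decreases. In particular, this holds for favorable changes.
\end{lemma}

\begin{proof}
The cut $\Pi^*(G)$ is maximum in $G'$, and every maximum cut of $G'$ is one of $G$.
\end{proof}

Let $\sep(u,v)$ be the minimum of $\gap(T)$ over all $T$ with $u\in T$ and $v\notin T$. As in~\cite{HSZ}, the relation $\sep(u,v)>d$ is an equivalence relation. We call its classes \emph{$d$-classes}; then $X_d$ is the complement of a largest one. If $\gap(T)\le d$, then $T$ or $V\setminus T$ is contained in $X_d$. Conversely, every $v\in X_d$ lies in a set $T_v\subseteq X_d$ with $\gap(T_v)\le d$, and $T_v$ contains the whole $d$-class of $v$. If $|X_d|<n/2$, then $|T_v|\le\rho_d$. Since $\gap(T_v\setminus\{v\})\ge0$, we obtain from \eqref{eq:gap} that
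\begin{equation}\label{eq:hX}
h_v\le d+2d_{X_d}(v)\qquad\text{for all }v\in X_d.
\end{equation}
Changing one pair changes the gap of any cut by at most one. So, if $G$ and $G'$ differ in at most $t$ pairs and $|X_{d+t}(G)|<n/2$, then
\begin{equation}\label{eq:nest}
X_d(G')\subseteq X_{d+t}(G).
\end{equation}

For a side $S$, let $N_S(u)$ be the number of $v\in S$ with $h_v\le u$. We also need a smoothed count. For $s\ge1$ and $K\ge 2$, define
\[
Z_s:=\sum_{v\in V}(1+h_v/s)^{-3},\qquad \cG_K:=\{Z_1\le K/p\}.
\]
Note that $N(s)\le8Z_s$, that $Z_1\le Z_s\le s^3Z_1$, and that $\sum_ve^{-h_v/s}\le4Z_s$.

\begin{proposition}\label{prop:P}
For a suitable constant $C$, the event
\[
\cP:=\Big\{|\disc(U,W)|\le Cn\sqrt{1+p|U|}\ \text{ for all }U,W\subseteq V\Big\}
\]
has probability at least $1-e^{-n}$. On $\cP$ we have
\begin{equation}\label{eq:sides}
|A|,|B|=n/2+O(n/\sqrt\Delta)\qquad\text{and}\qquad h(V)\lesssim n\sqrt\Delta.
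\end{equation}
\end{proposition}

\begin{proof}
The variable $e(U,W)$ is a sum of independent terms in $[0,2]$. Its variance is at most $2\Delta|U|$, and its mean is within $n$ of $p|U||W|$. By Bernstein's inequality, each of the $4^n$ pairs $U,W$ violates the bound with probability at most $e^{-3n}$. Both parts of \eqref{eq:sides} follow from $0\le h(V)=-p(|A|-|B|)^2+O(n\sqrt\Delta)$.
\end{proof}

If $|\disc|\le D$ for all pairs of subsets of $U$ and $W$, then $|\sum f(u)f'(v)(g_{uv}-p)|\le4D$ for all $f:U\to[-1,1]$ and $f':W\to[-1,1]$. We use this without comment. For example, on $\cP$ we have $\sum_{v\in U}\big|d_W(v)-p|W|\big|\lesssim n\sqrt{1+p|U|}$.

\section{Edges Between Vertices of Small Margin}\label{sec:soft}

In this section and the next, $s$ and $k$ are related by $k=s^2/p$. In a fixed set of $k$ vertices of $G_{n,p}$, the largest discrepancy has order $ks$. We show that nearly the same bound holds for all sets of small margin. Let $\cD(s,\tau,L)$ be the event that
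\[
|\disc(U,W)|\le Lks+\frac{s}{8\tau}\,h(U\cup W)\qquad\text{whenever }|U|,|W|\le k.
\]

\begin{lemma}\label{lem:disc}
There is a constant $L_0\ge 1$ such that, for $L_0\le L\le s\le\tau$,
\[
\Pr\big[\cP\text{ holds},\ Z_\tau\le e^Lk,\ \cD(s,\tau,L)\text{ fails}\big]\le e^{-k}.
\]
\end{lemma}

\begin{proof}
If $k>n$, then $\cP$ implies $\cD(s,\tau,L)$. So let $k\le n$, that is, $s\le\sqrt\Delta$. Note that $pk^2=ks^2$ and $k\Delta=s^2n$.

Suppose that $U,W$ violate $\cD(s,\tau,L)$. For a uniformly random $R\subseteq V$ we have $\disc(U,W)+p|U\cap W|=4\,\E\disc(U\cap R,W\setminus R)$. Splitting further according to sides, we find disjoint sets $P\subseteq U$ and $Q\subseteq W$, each contained in a side, with
\[
|\disc(P,Q)|\ge\frac{Lks}{32}+\frac{s}{128\tau}h(P\cup Q).
\]
Let $t$ be the dyadic number with $2t\le|\disc(P,Q)|<4t$. On $\cP$ we then have
\begin{equation}\label{eq:t}
Lks/128\le t\lesssim sn\qquad\text{and}\qquad h(P\cup Q)\le512\,t\tau/s.
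\end{equation}
Define the \emph{surplus} to be $\disc(P,Q)$ if $P$ and $Q$ lie on opposite sides, and $-\disc(P,Q)$ otherwise.

Now fix $\Pi=\Pi^*$, $P$, $Q$, $t$ and the sign of the surplus. Let $\cE_0$ be the set of graphs in $\cP$ with $Z_\tau\le e^Lk$ that admit these data. We shall define a \emph{move} with the following properties. It satisfies the hypothesis of Lemma~\ref{lem:mono}, changes at most six pairs, increases $h(P\cup Q)$ by at most $8$, and brings the surplus closer to zero by at most $1$. Let $\cE_i$ be the set of graphs obtainable from $\cE_0$ by $i$ moves. For $i\le t$, the surplus keeps its sign and has absolute value between $t$ and $10t$. We claim that
\begin{equation}\label{eq:gain}
\Pr[\cE_i]\le e^{-cL/s}\Pr[\cE_{i+1}]\qquad(0\le i<t).
\end{equation}

Let us first deduce the lemma. In $\cE_t$ we have $h(P\cup Q)\le520\,t\tau/s$, and so
\[
\Pr[\cE_0]\le e^{-(cL-520)t/s}\;\E\big[e^{-h(P)/\tau}e^{-h(Q)/\tau};\ \Pi^*=\Pi,\ Z_\tau\le e^Lk\big].
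\]
If $Z_\tau\le e^Lk$, then $\sum_{|P|\le k}e^{-h(P)/\tau}\le\sum_{i\le k}(4e^Lk)^i/i!\le e^{(L+3)k}$. Summing over all the data bounds the probability in the lemma by $2\sum_t\exp(-(cL-520)t/s+2(L+3)k)$. As $t/s\ge Lk/128$, this is at most $e^{-k}$ when $L_0$ is large. It remains to define the moves and to prove \eqref{eq:gain}.

\smallskip
\noindent\emph{Negative surplus.} A move is a favorable change of a pair in $P\times Q$. Put $m=|P||Q|$. If $P$ and $Q$ lie on opposite sides, then each graph in $\cE_i$ admits at least $(1-p)m$ moves, each graph in $\cE_{i+1}$ arises in at most $pm-t$ ways, and a move multiplies the probability of a graph by $p/(1-p)$. If they lie on the same side, these three numbers are $pm+t$, $(1-p)m$ and $(1-p)/p$. In both cases $\Pr[\cE_i]\le\frac{pm}{pm+t}\Pr[\cE_{i+1}]$. This gives \eqref{eq:gain}, since $t/(pk^2)\ge L/(128s)$ and $L\le s$.

\smallskip
\noindent\emph{Positive surplus.} Here we must make an unfavorable change and compensate for it. We use a switching along a hexagon, of the kind familiar from random regular graphs~\cite{MW}. Let $S$ be the side containing $P$, let $\bar S$ be the other side, and put
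\[
(S_1,S_2,S_3,S_4)=\begin{cases}(\bar S,\bar S,S,S)&\text{if }Q\subseteq\bar S,\\ (S,\bar S,\bar S,S)&\text{if }Q\subseteq S.\end{cases}
\]
A \emph{hexagon} is a sequence $(x,v_1,v_2,v_3,v_4,y)$ with $x\in P$, $y\in Q$ and $v_i\in S_i$. It has \emph{type I} if $xy,v_1v_2,v_3v_4$ are edges and $xv_1,v_2v_3,v_4y$ are not. It has \emph{type II} if the last three are edges and the first three are not. A move takes a hexagon with six distinct vertices, of type I if $Q\subseteq\bar S$ and of type II if $Q\subseteq S$, and turns it into the other type.

A move lowers $J_{xy}$ by one, and raises $J$ by one on each of the five pairs along the path $xv_1v_2v_3v_4y$. A set that separates $x$ from $y$ separates one of these five pairs, so Lemma~\ref{lem:mono} applies. The other required properties are clear. A move preserves the number of edges, and hence the probability of the graph.

Let $\delta_v=|d_A(v)-\Delta/2|+|d_B(v)-\Delta/2|$. A graph in $\cE_i$ differs from a graph in $\cE_0\subseteq\cP$ in $O(sn)$ pairs. Therefore it satisfies
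\begin{equation}\label{eq:inv}
\sum_{v\in P\cup Q}\delta_v\lesssim sn,\qquad\text{and}\qquad|\disc(U,W)|\lesssim n\sqrt\Delta\quad\text{for all }U,W.
\end{equation}
Let $\kappa=p^2(1-p)^2(n/2)^4$, which has order $n^2\Delta^2$, and let $e=e(P,Q)\le ks^2+10t$. We count the hexagons in such a graph, at first allowing repeated vertices.

For type I, fix an edge $xy$. Let $U\subseteq S_1$ and $W\subseteq S_4$ consist of the vertices not adjacent to $x$ and to $y$, respectively. We must sum $g_{v_1v_2}(1-g_{v_2v_3})g_{v_3v_4}$ over $U\times S_2\times S_3\times W$. Replace $g_{v_1v_2}$, then $g_{v_3v_4}$, and then $g_{v_2v_3}$ by $p$. In each step, summing over the other two vertices leaves a weight of product form and of size $O(n\Delta)$. By \eqref{eq:inv}, the sum is therefore
\[
p^2(1-p)|U||S_2||S_3||W|+O(n^2\Delta^{3/2}).
\]
We have $|U|=(1-p)n/2+O(n/\sqrt\Delta+\delta_x)$, and similarly for $W$. Summing over the edges $xy$, we find that the number of hexagons of type I is $\kappa\big((1-p)e+O(e/s+ks)\big)$.

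For type II, fix a non-edge $xy$. Now let $U\subseteq S_1$ and $W\subseteq S_4$ consist of the neighbors of $x$ and of $y$. We must sum $(1-g_{v_1v_2})g_{v_2v_3}(1-g_{v_3v_4})$. Replacing first $g_{v_2v_3}$ and then the other two entries by $p$ gives
\[
p(1-p)^2|U||S_2||S_3||W|+O\big(n\sqrt\Delta\,(|U|+\Delta)(|W|+\Delta)\big).
\]
By \eqref{eq:inv}, the sum of $\big||U||W|-\Delta^2/4\big|$ over $P\times Q$ is $O(snk\Delta)$, and the sum of the error terms is $O(n\Delta^{5/2}k^2)=O(\kappa ks)$. So the number of hexagons of type II is $\kappa\big(p(|P||Q|-e)+O(ks)\big)$.

Since $e/s+ks\lesssim t/L$, with $y_0:=p(1-p)|P||Q|$ these two counts are
\begin{equation}\label{eq:hex}
\kappa\big(y_0+(1-p)\disc(P,Q)+O(t/L)\big)\qquad\text{and}\qquad\kappa\big(y_0-p\disc(P,Q)+O(t/L)\big).
\end{equation}
To count moves we must discard repetitions. If $Q\subseteq\bar S$, a hexagon of type I with a repeated vertex has $y\in\{v_1,v_2\}$ or $x\in\{v_3,v_4\}$, and there are $O(n\Delta(e\Delta+ksn))$ of these. If $Q\subseteq S$, a hexagon of type II with a repeated vertex has $v_1=v_4$, and there are $O(k^2n\Delta^2)$ of these. Both numbers are $O(\kappa t/L)$.

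We have $\disc(P,Q)\ge t$ if $Q\subseteq\bar S$, and $\disc(P,Q)\le-t$ if $Q\subseteq S$. In either case, \eqref{eq:hex} provides a number $y_1\le2pk^2$ such that each graph in $\cE_{i+1}$ arises in at most $\kappa y_1$ ways, while each graph in $\cE_i$ admits at least $\kappa(y_1+t/4)$ moves. (For the bound on $y_1$ when $Q\subseteq\bar S$, use that the error in the type II count is $O(\kappa ks)$.) This proves \eqref{eq:gain}.
\end{proof}

The next lemma is deterministic, and it is the part of the stability heuristic that survives. It is a variant of the inequality of Bollob\'as and Scott~\cite{BS} between positive and negative discrepancy.

\begin{lemma}\label{lem:light}
There is a constant $C_1$ such that the following holds for $L\ge1$ and $s\ge C_1L$. If $G\in\cD(s,s,L)$ and $u=s/(C_1L)$, then $\min\{N_A(u),N_B(u)\}<k$.
\end{lemma}

\begin{proof}
Suppose not. Choose $U_A\subseteq A$ and $U_B\subseteq B$, each consisting of $\lfloor k/2\rfloor$ vertices of margin at most $u$, and let $U=U_A\cup U_B$. All vectors below are indexed by $U$. Let $H_{xy}=-\pi_x\pi_y(g_{xy}-p)$. All discrepancies within $U$ are at most $2Lks$, so $|f^{\top}Hf'|\le D:=8Lks$ for $f,f'\in[0,1]^U$. Applying \eqref{eq:gap} to a random set that contains each $v$ independently with probability $z_v$ gives
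\begin{equation}\label{eq:stab}
z^{\top}Hz\le u\|z\|_1+p\langle\pi,z\rangle^2\qquad\text{for all }z\in[0,1]^U.
\end{equation}

Let $\theta=(\gamma/L)^2$, where $\gamma>0$ is a small constant. Let $R$ contain each vertex of $U$ independently with probability $\theta$, and put $\xi=H1_R$. By the discrepancy bound, only $O(Lk/s)$ vertices of $U$ have $d_U(v)<s^2/2$. For any other $v$, the variable $\xi_v$ is a sum of independent terms bounded by one, and its variance is at least $\theta s^2/16\ge1$, provided $C_1\ge4/\gamma$. Comparing second and fourth moments gives $\E|\xi_v|\gtrsim\sqrt\theta s$. Hence $\E\|\xi\|_1\gtrsim\sqrt\theta ks$. Moreover, $\E|\langle\xi,1_{U_A}\rangle|\le\theta\|H1_{U_A}\|_1\le2\theta D$, and likewise for $U_B$.

Define $f_v=\frac12+\frac14(\sgn\xi_v-m_v)$, where $m_v$ is the mean of $\sgn\xi$ over whichever of $U_A,U_B$ contains $v$. Then $f\in[0,1]^U$, $\langle\pi,f\rangle=0$, and $\E\langle f,\xi\rangle\ge c\sqrt\theta ks-3\theta D$. Also $\E\,1_R^{\top}H1_R\ge-\theta^2D$, because the diagonal of $H$ is positive. Taking expectations in \eqref{eq:stab} with $z=(1_R+\theta f)/2$, we obtain
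\[
2c\,\theta^{3/2}ks-8\theta^2D\le4\theta ku+\theta pk.
\]
For small $\gamma$ the left side is at least $c\,\theta^{3/2}ks$. Thus $c\gamma s/L\le4u+1\le5s/(C_1L)$, which is false for large $C_1$.
\end{proof}

\section{On the Distance of (Near-)Optimal Bipartitions}\label{sec:dist}

The arguments of~\cite{BPS,HSZ} compare the effects of adding and of deleting a random edge. We use this idea in the form of the identity
\begin{equation}\label{eq:ibp}
\E\big[(g_e-p)F(G)\big]=p\,\E\big[(1-g_e)(F(G+e)-F(G))\big],
\end{equation}
valid for every pair $e$ and every function $F$. Indeed, both sides equal $p(1-p)\E[F(G+e)-F(G-e)]$. We gain by applying it only at vertices of small margin.

Call an event $\cE$ \emph{stable} if there is a vertex $v_0$ such that $G\in\cE$ implies $G+e\in\cE$ for every pair $e$ across $\Pi^*(G)$ that avoids $v_0$. For example, $\cG_K$ is stable.

\begin{lemma}\label{lem:flux}
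Let $u,s\ge1$ and $S\in\{A,B\}$. Let $\cE$ be a stable event on which $N_S(2u)\le k$. Let $R$ be the number of non-edges $vy$ across $\Pi^*$ that avoid $v_0$ and satisfy $v\in S$, $h_v\le u-1$ and $\sep(v,y)\le d$. Then
\[
\E[R;\cE]\lesssim(d+1)\,\frac np\Big(\frac{s^2}u+s\Big)\Pr[\cE]+\nu.
\]
\end{lemma}

\begin{proof}
Let $\phi$ equal $1$ on $[0,u]$, vanish on $[2u,\infty)$, and be linear in between. Let $\psi(a)=\min\{1,a/(d+1)\}$. For a cut $\Pi$, and vertices $v\in S$ and $y\notin S$ other than $v_0$, define
\[
F(G)=1[G\in\cE,\ \Pi^*(G)=\Pi]\;\phi(h_v)\,\psi(\sep(v,y)).
\]
Let $vy$ be a non-edge. If the indicator vanishes at $G$, then $F(G+vy)-F(G)\ge0$. Otherwise, adding $vy$ preserves the indicator and raises both $h_v$ and $\sep(v,y)$ by one, so
\[
F(G+vy)-F(G)\ge\frac{1[h_v\le u-1,\ \sep(v,y)\le d]}{d+1}-\frac{1[h_v\le2u]}u.
\]
Summing \eqref{eq:ibp} over $\Pi$, $v$ and $y$, we get
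\[
\frac p{d+1}\E[R;\cE]\le\frac{ns^2}u\Pr[\cE]+\E\Big[\sum_{v,y}\phi(h_v)\psi(\sep(v,y))(g_{vy}-p);\ \cE\Big].
\]
Choose $i\in\{0,\dots,d\}$ uniformly, and give the $i$-classes independent uniform signs. Then $\psi(\sep(v,y))$ is the expected product of the signs of $v$ and $y$. So the last sum is an average of forms $\sum f(v)f'(y)(g_{vy}-p)$, where $|f|,|f'|\le1$ and $f$ is supported on at most $k$ vertices. On $\cP$ it is therefore $O(sn)$.
\end{proof}

With no restriction on the margins, we obtain a conditional version of Theorem~\ref{thm:HSZ}.

\begin{corollary}\label{cor:global}
If $\cE$ is stable, then $\E[|X_d|;\cE]\lesssim(d+1)\,n\Delta^{-1/2}\Pr[\cE]+\nu$.
\end{corollary}

\begin{proof}
There is a union $T$ of $d$-classes with $|X_d|/4\le|T|\le3n/4$: either $T=X_d$ works, or all classes are smaller than $n/4$. On $\cP$, the number of pairs across $\Pi^*$ that are separated by $T$ is at least $c|T|n$, by \eqref{eq:sides}, and at least $c'|T|n-O(n)$ of them are non-edges avoiding $v_0$. Now apply Lemma~\ref{lem:flux} with $u=n$ and $s=\sqrt\Delta$.
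\end{proof}

Let $\cT(d,k)$ be the event that some set $T$ with $k/2<|T|\le\min\{k,n/2\}$ has $\gap(T)\le d$.

\begin{lemma}\label{lem:tie}
There is a constant $C_2$ such that the following holds for $L\ge1$, $s\ge C_2L$, $d\le s$ and $s^*:=C_2L^2s$.
\begin{itemize}
\item[\rm(i)] On $\cD(s,s,L)$, every set $T$ as in $\cT(d,k)$ has, on each side, at most $0.55|T|$ vertices and at least $k/10$ vertices of margin at most $100Ls$.
\item[\rm(ii)] If $\cE$ is stable, then
\[
\Pr\big[\cE\cap\cP\cap\cD(s,s,L)\cap\cD(s^*,s^*,L)\cap\cT(d,k)\big]\lesssim\frac{(d+1)L^3}s\Pr[\cE]+\nu.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=|T\cap A|-|T\cap B|$. By \eqref{eq:gap} and $\cD(s,s,L)$,
\[
h(T)\le d+J(T,T)\le d-pm^2+4\big(Lks+h(T)/8\big).
\]
Hence $h(T)\le10Lks$ and $m^2\le5Lk^2/s\le(k/20)^2$. This gives (i).

For (ii), let $u=101Ls$. By Lemma~\ref{lem:light}, applied with $s^*$, on the event in question some side $S$ satisfies $N_S(2u)\le(s^*)^2/p$. Let $\cE_S$ be the intersection of $\cE$ with this condition; it is stable. By (i), the set $T\cap S$ has between $k/10$ and $k$ vertices of margin at most $u-1$, and the other side has at least $n/5$ vertices outside $T$. By $\cP$, these two sets are joined by at least $kn/100-O(sn)$ non-edges. As $k\ge2s^2$, we conclude that $R\gtrsim kn=s^2n/p$. Now apply Lemma~\ref{lem:flux} to $\cE_A$ and $\cE_B$, with $s^*$ in place of $s$, and note that $(s^*)^2/u+s^*\lesssim L^3s$.
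\end{proof}

\begin{corollary}\label{cor:radius}
For $K\ge2$ and $j\ge2/p$,
\[
\Pr[\cG_K,\ \rho_d>j]\lesssim(d+1)(pj)^{-1/2}\log^3(Kpj).
\]
\end{corollary}

\begin{proof}
We may assume that $j\le n$ and that the right side is small. For $k=2j,4j,\dots$, up to $n$, take $L=C\log(Ks)$. On $\cG_K$ we have $Z_r\le Kr^3/p\le e^Lr^2/p$ for $r\in\{s,s^*\}$. Lemmas~\ref{lem:disc} and~\ref{lem:tie} give $\Pr[\cG_K\cap\cT(d,k)]\lesssim(d+1)L^3/s+e^{-k}+\nu$. Sum over $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tails}}\label{sec:upper}

We first pass from $\rho_d$ to $|X_d|$, still assuming $\cG_K$. Afterwards we show that $\cG_K$ is likely. Up to and including \eqref{eq:Xtail}, constants may depend on $d$.

Given $K\ge2$ and $2/p\le k\le n/100$, put
\[
s=\sqrt{pk},\qquad\Lambda=\log(Kpk),\qquad L=L_0+7\Lambda,\qquad K'=Ks^7.
\]
Suppose that $s\ge CL$ for a large constant $C$. Let $\cR$ be the intersection of $\cP$ with the events $\cD(r,s^2,L)$ for all $r\in\{s,s/2,s/4,\dots\}$ with $r\ge L$. On $\cG_{K'}$ we have $Z_{s^2}\le Ks^{13}/p\le e^L/p$. So Lemma~\ref{lem:disc} gives
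\begin{equation}\label{eq:R}
\Pr[\cG_{K'}\setminus\cR]\lesssim e^{-L^2/p}+e^{-n}\lesssim1/k.
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $G\in\cR$ and $X=X_d(G)$, and suppose that $|X|\le k$.
\begin{itemize}
\item[\rm(i)] Both $h(X)$ and $e(X,X)$ are $O(ks^2)$.
\item[\rm(ii)] Suppose that $G\in\cG_K$, that $G'$ differs from $G$ in one pair, and that $\Pi^*(G')$ has gap at most $d$ in $G$. Then $G'\in\cG_{K'}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h(X)\le dk+2e(X,X)$ by \eqref{eq:hX}, and $e(X,X)\le2ks^2+h(X)/8$ by $\cR$. This gives (i).

Let $W$ be the set of $v\notin X$ with $C's^2\le h_v\le4d_X(v)$. Any subset $W'$ of $W$ with $\lfloor k\rfloor$ elements satisfies
\[
h(W')\le4e(W',X)\le8ks^2+\big(h(W')+h(X)\big)/2.
\]
For large $C'$ this is impossible, so $|W|\le k$. The cut $\Pi^*(G')$ is obtained from $\Pi^*(G)$ by moving a subset of $X$. Hence a vertex $v\notin X\cup W$ with $h_v\ge C's^2$ has margin at least $h_v-2d_X(v)-1\ge h_v/4$ in $G'$. It follows that $Z_1(G')\le2k+N(C's^2)+64Z_1(G)\lesssim Ks^6/p$, where $N$ refers to $G$.
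\end{proof}

\begin{proposition}\label{prop:union}
For each $d\ge0$, and all $K\ge2$ and $j,k\ge2/p$,
\[
\E\big[|X_d|;\ |X_d|\le\min\{k,n/100\},\ \rho_d\le j,\ \cG_K\big]\lesssim\sqrt{j/p}\,\log^C(Kpk).
\]
\end{proposition}

\begin{proof}
Split the range of $|X_d|$ above $2/p$ dyadically. It then suffices to prove, for $2/p\le k\le n/100$, that the event $\cF=\{k/2<|X_d|\le k,\ \rho_d\le j\}\cap\cG_K$ satisfies
\begin{equation}\label{eq:F}
\Pr[\cF]\lesssim\Lambda^C\frac{\sqrt{pj}}{pk}.
\end{equation}
This is trivial unless $s/L$ is large. By \eqref{eq:R}, we may replace $\cF$ by $\cF\cap\cR$. We use induction on $d$, and write $X=X_d(G)$.

\smallskip
\noindent\emph{The case $d=0$.} If $\cF$ contains graphs with $\rho_0>k/100$, then $j>k/100$, and Corollary~\ref{cor:radius} takes care of them. So we also assume $\rho_0\le k/100$ on $\cF$.

Let $G\in\cF$, and let $U$ be the larger of $X\cap A$ and $X\cap B$, so that $|U|\ge k/4$. By $\cR$ and Lemma~\ref{lem:transfer}(i), we have $e(U,U)\le p|U|^2+O(Lks)\le0.6|U|^2$. The sets $T_v$ from Section~\ref{sec:prelim} have size at most $k/100$. Hence $U$ contains at least $ck^2$ non-edges $vy$ with $y\notin T_v$ and $v\notin T_y$.

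Take such a pair, and let $G'=G+vy$. The maximum cuts of $G'$ are those maximum cuts of $G$ that separate $v$ from $y$. Therefore $X_0(G')\subseteq X$, $\rho_0(G')\le\min\{2j,k/50\}$, and $v,y$ lie in the same $0$-class of $G'$. Moving $T_v$ and moving $T_y$ give two maximum cuts of $G'$ that agree outside $X$ and disagree at $v$. So this class lies in $X_0(G')$. By Lemma~\ref{lem:transfer}(ii), $G'\in\cG_{K'}$.

We now bound the number of ways in which a given $G'\in\cR$ arises. Each $0$-class within $X_0(G')$ has size at most $\rho_0(G')$. Let $r$ be the smallest scale in the definition of $\cR$ with $r^2/p\ge2\rho_0(G')$; then $r^2\lesssim p\rho_0(G')+L^2$. Group these classes into at most $3pk/r^2$ sets of size at most $r^2/p$. In $G'$, each group $W$ satisfies $e(W,W)\le2r^4/p+rh(W)/s^2$. By Lemma~\ref{lem:transfer}(i), the groups span $O(kr^2)$ edges in total, and $vy$ is one of them. A graph $G'\notin\cR$ arises in at most $k^2$ ways. Thus
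\[
pk^2\Pr[\cF]\lesssim k\,\E\big[p\rho_0+L^2;\ \rho_0\le\min\{2j,k\},\ \cG_{K'}\big]+k^2\Pr[\cG_{K'}\setminus\cR].
\]
By Corollary~\ref{cor:radius} and \eqref{eq:R}, the right side is $O(k\Lambda^3\sqrt{pj})$. This proves \eqref{eq:F}.

\smallskip
\noindent\emph{The case $d\ge1$.} The induction hypothesis takes care of the graphs with $|X_{d-1}|\ge k/4$, so we assume $|X\setminus X_{d-1}|\ge k/4$ on $\cF$. By $\cP$, there are at least $ckn$ non-edges $vy$ inside a side with $v\in X\setminus X_{d-1}$ and $y\notin X$. Let $G'=G+vy$. No maximum cut of $G$ separates $v$ from $y$, so $b(G')=b(G)$, and moving $T_v$ gives a cut with gap $d-1$ in $G'$. Together with \eqref{eq:nest}, this shows that $v\in X_{d-1}(G')\subseteq X$. Also $\rho_{d-1}(G')\le2j$, and $G'\in\cG_{K'}$ by Lemma~\ref{lem:transfer}(ii). If $G'\in\cP$, then $O(\Delta|X_{d-1}(G')|+n)$ of its edges meet $X_{d-1}(G')$. Hence
\[
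k\Delta\Pr[\cF]\lesssim\Delta\,\E\big[|X_{d-1}|;\ |X_{d-1}|\le k,\ \rho_{d-1}\le2j,\ \cG_{K'}\big]+n+\nu,
\]
and \eqref{eq:F} follows from the induction hypothesis.
\end{proof}

Apply Proposition~\ref{prop:union} with $j=k$ to dyadic ranges of $|X_d|$ below $n/100$, and Corollary~\ref{cor:global} above $n/100$. For all $K\ge2$ and $k\ge2/p$, this yields
\begin{equation}\label{eq:Xtail}
\Pr[\cG_K,\ |X_d|>k]\lesssim(pk)^{-1/2}\log^C(Kpk).
\end{equation}
The dependence on $K$ is only logarithmic, and this lets us close the argument. The idea is that a margin can be lowered freely until its vertex enters $X_1$. So many small margins would make $X_1$ large too often.

\begin{proposition}\label{prop:Z}
For all $s\ge1$ and $K\ge2$, we have $\Pr[Z_s>Ks^2/p]\lesssim K^{-1/2}\log^C(Ks)$.
\end{proposition}

\begin{proof}
Write $Z=Z_s$ and $M=Ks^2/p$. We may assume that $K$ is large and that $M\le n$. It suffices to prove the bound for $\Pr[M<Z\le2M]$. Put $\omega_v=(1+h_v/s)^{-3}$ and $\eta_v=\omega_v^{2/3}$. Let $\phi$ equal $1$ on $[0,2M]$, vanish on $[4M,\infty)$, and be linear in between. For a cut $\Pi$ and a vertex $v$, let
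\[
F(G)=1[\Pi^*(G)=\Pi]\;\eta_v\,\phi(Z).
\]
We sum \eqref{eq:ibp} over all $\Pi$, all $v$, and all pairs $e=vy$ across $\Pi$.

At most $Zx^{-3/2}$ vertices have $\eta_v>x$. Thus, on $\cP\cap\{Z\le4M\}$, for all sets $U,W$,
\begin{equation}\label{eq:weighted}
\sum_{v\in U}\eta_v\big|d_W(v)-p|W|\big|\lesssim n\int_0^1\sqrt{1+pZx^{-3/2}}\,dx\lesssim\Delta\sqrt{M/p}.
\end{equation}
So the sum of the left sides of \eqref{eq:ibp} is $O(\Delta\sqrt{M/p})$ in absolute value.

On the right side, consider first the terms with $\Pi^*(G)=\Pi$. Adding $vy$ lowers $\eta_v$ by at least $\omega_v/(4s)$, and it lowers $Z$ by at most $3(\omega_v+\omega_y)/s\le6$. The resulting increase of $\phi(Z)$ is at most $3(\omega_v+\omega_y)/(2sM)$, and it is zero unless $Z\le5M$. Its total contribution is therefore $O(\Delta/s)$. On $\cP\cap\{M<Z\le2M\}$, the sum of $\omega_v$ over the non-edges $vy$ across $\Pi^*$ is at least $nM/5$, by \eqref{eq:sides} and \eqref{eq:weighted}. Altogether, these terms contribute at most
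\[
-\frac{\Delta M}{20s}\Pr[\cP,\ M<Z\le2M]+O(\Delta/s).
\]

Next consider the terms with $\Pi^*(G)\ne\Pi=\Pi^*(G+vy)$. In $G+vy$ we must have $\sep(v,y)\le1$, since otherwise deleting $vy$ would not change the family of maximum cuts. So $v$ or $y$ lies in $X_1(G+vy)$. Taking $G+vy$ as the variable of summation, we see that these terms contribute at most
\[
\E\Big[\sum_{v\in X_1}\eta_vd_V(v)+\sum_{v\in V}\eta_vd_{X_1}(v);\ Z\le4M\Big].
\]
By H\"older's inequality, $\sum_{v\in U}\eta_v\le\Phi(|U|)$, where $\Phi(x)=\min\{x,(4M)^{2/3}x^{1/3}\}$. Also $\Phi(n)|X_1|/n\le\Phi(|X_1|)$. So \eqref{eq:weighted} bounds the last display by
\[
2\Delta\,\E[\Phi(|X_1|);\ Z\le4M]+O(\Delta\sqrt{M/p}).
\]
The event $Z\le4M$ implies $\cG_{4pM}$. Since $1/3<1/2$, we obtain from \eqref{eq:Xtail} that the expectation here is $O(\sqrt{M/p}\,\log^C(Ks))$. Combining the estimates gives
\[
\Pr[M<Z\le2M]\lesssim\frac sM\sqrt{M/p}\,\log^C(Ks)=K^{-1/2}\log^C(Ks).\qedhere
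\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Take $K=(pk)^2$. By Proposition~\ref{prop:Z} with $s=1$, the event $\cG_K$ fails with probability $O((pk)^{-1/2})$. Now (a) follows from Corollary~\ref{cor:radius}, and (b) from \eqref{eq:Xtail}. Part (c) is trivial if $pk<16u^2$. Otherwise, use $N(u)\le8Z_u$ and Proposition~\ref{prop:Z} with $K=pk/(8u^2)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:unique}}\label{sec:lower}

We first find $1/p$ vertices of bounded margin, and then vertices of margin zero.

\begin{proposition}\label{prop:bounded}
For $w_0\ge2$, we have $\Pr[N(w_0)<1/p]\lesssim1/\log w_0+e^{-n}$.
\end{proposition}

\begin{proof}
We may assume that $w_0$ is large. Let $\cU$ be the event that $Z_r\le(r^2/p)\log^{C_3}r$ for all dyadic $r\ge w_0$. By Proposition~\ref{prop:Z}, for a large constant $C_3$ it fails with probability $O(1/\log w_0)$.

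Let $w^*$ be the least dyadic $w$ with $N(w)\ge w^{3/2}/p$. On $\cP$, half of the vertices have margin $O(\sqrt\Delta)$, so $w^*$ exists and $w^*\lesssim\sqrt\Delta$. If $N(w_0)<1/p$, then $w^*>w_0$. It therefore suffices to prove
\begin{equation}\label{eq:first}
\Pr[\cP\cap\cU\cap\{w^*=w\}]\lesssim w^{-1/4}\qquad\text{for dyadic $w$ with }w_0<w\lesssim\sqrt\Delta.
\end{equation}

Fix $w$, and put $\alpha=w^{-1}\log^{2/3}w$ and $j=w^{1/10}/p$. For a vertex $v$ and $x\ne v$, let $\hat h_x=h_x-J_{xv}+1$, so that $h_x\le\hat h_x\le h_x+2$. Define $\hat N$ and $\hat Z$ like $N$ and $Z$, from the numbers $\hat h_x$. For $0\le i\le w$, let $\cE_{v,i}$ be the event that
\begin{itemize}
\item the sizes of the sides are as in \eqref{eq:sides};
\item $h_v=i$, and the number of edges at $v$ across $\Pi^*$ is within $\alpha\Delta$ of $\Delta/2$;
\item $\hat N(r)\le r^{3/2}/p$ for dyadic $r<w$, and $\hat Z_r\le(r^2/p)\log^{C_3}r$ for dyadic $r\ge w$.
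\end{itemize}
This event is stable, with $v_0=v$. Using $N(r)\le\hat N(r+2)+1$ and $Z_r\le27\hat Z_r+1$, and splitting the margins dyadically, we see that it implies
\begin{equation}\label{eq:profile}
N(r)\lesssim r^{3/2}/p\quad(1\le r\le w/8),\qquad Z_r\lesssim(r^2/p)\log^{C_3}(r+w)\quad(r\ge1).
\end{equation}
In particular it implies $\cG_w$ and $N(w)\le w^3/p$. Put $f(i)=\sum_v\Pr[\cE_{v,i}]$. By \eqref{eq:profile}, $f(0)\lesssim1/p$. We shall show that $f$ grows slowly.

Let $G\in\cE_{v,i}$ with $i\ge1$. The vertex $v$ has $(1+O(\alpha))(1-p)n/2$ non-neighbors $y$ on its own side. If $v,y\notin X_1$, then $\sep(v,y)\ge2$. In that case adding $vy$ preserves $\Pi^*$ and all the $\hat h_x$, so $G+vy\in\cE_{v,i-1}$. Each graph in $\cE_{v,i-1}$ arises in at most $(1+O(\alpha))\Delta/2$ ways. Hence
\begin{equation}\label{eq:step}
(1-O(\alpha))\Pr[\cE_{v,i}]\le\Pr[\cE_{v,i-1}]+C\,\E\big[1[v\in X_1]+|X_1|/n;\ \cE_{v,i}\big].
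\end{equation}
The variable in the last expectation is at most
\[
101|X_1|/n\;+\;1[\rho_1>j]\;+\;1[v\in X_1,\ \rho_1\le j,\ |X_1|\le n/100].
\]
By Corollary~\ref{cor:global}, the first term contributes $O(\alpha)\Pr[\cE_{v,i}]+\nu$.

If $\rho_1>j$, then $\cT(1,k)$ holds for some $k\in\{2j,4j,\dots\}$. Let $s=\sqrt{pk}\ge w^{1/20}$ and $L=C\log\log(s+w)$, and let $s^*$ be as in Lemma~\ref{lem:tie}. By \eqref{eq:profile}, we have $Z_r\le e^Lr^2/p$ for $r\in\{s,s^*\}$ on $\cE_{v,i}$. Let $\cB$ be the event that $\cP$ fails, or that for some such $k$ and $r$ this inequality holds but $\cD(r,r,L)$ fails. By Lemma~\ref{lem:disc}, $\Pr[\cB]\lesssim e^{-j}+e^{-n}$, and so
\[
\sum_{v,i}\Pr[\cE_{v,i}\cap\cB]\le(w^3/p)\Pr[\cB]\lesssim1/p.
\]
On $\cE_{v,i}\setminus\cB$, the event $\cT(1,k)$ implies $N(100Ls)\ge s^2/(5p)$, by Lemma~\ref{lem:tie}(i). This contradicts \eqref{eq:profile} unless $100Ls>w/8$. Summing Lemma~\ref{lem:tie}(ii) over the remaining values of $k$, we get
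\[
\Pr[\cE_{v,i}\setminus\cB,\ \rho_1>j]\lesssim\frac{(\log\log w)^4}w\Pr[\cE_{v,i}]+\nu\lesssim\alpha\Pr[\cE_{v,i}]+\nu.
\]

The contribution of the third term, summed over $v$ and $i$, is at most
\[
\E\big[\min\{|X_1|,w^3/p\};\ \rho_1\le j,\ |X_1|\le n/100,\ \cG_w\big]\lesssim\sqrt{j/p}\,\log^Cw\lesssim w^{1/10}/p.
\]
Here we applied Proposition~\ref{prop:union} with $k=2^\ell w^3/p$ for $\ell\ge0$; the $\ell$th range enters with weight at most $2^{1-\ell}$.

Summing \eqref{eq:step} over $v$ now gives $f(i)\le(1+O(\alpha))f(i-1)+\beta_i$, where $\sum_i\beta_i\lesssim w^{1/10}/p$. Since $e^{O(\alpha w)}=w^{o(1)}$, it follows that
\[
\sum_{i=0}^wf(i)\lesssim w^{5/4}/p.
\]
On the event in \eqref{eq:first}, at least $w^{3/2}/p$ vertices $v$ have $h_v\le w$. Each of them satisfies $\cE_{v,h_v}$, unless its degree differs from $\Delta$ by more than $\alpha\Delta$. By Chernoff's inequality, the expected number of vertices with such a degree is at most $2n\exp(-c(\Delta/w^2)\log^{4/3}w)\lesssim n/\Delta=1/p$. This proves \eqref{eq:first}.
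\end{proof}

Proposition~\ref{prop:Z}, together with \eqref{eq:R}, \eqref{eq:Xtail} and Lemma~\ref{lem:transfer}(i), has the following consequence. For all $d$ and $\eps>0$ there is a $K=K(d,\eps)$ such that, for sufficiently large $\Delta$,
\begin{equation}\label{eq:small}
\Pr\big[|X_d|\le K/p\ \text{ and }\ e(X_d,X_d)\le K/p\big]\ge1-\eps.
\end{equation}

\begin{proposition}\label{prop:zero}
For every $\eps>0$ there is a $C$ such that, for $\Delta\ge C$ and all $m\ge0$,
\[
\Pr[N(0)\le m]\le\eps+Cp(m+1)\Pr[\mu\ge2].
\]
\end{proposition}

\begin{proof}
In this proof constants depend on $\eps$. By Proposition~\ref{prop:bounded}, choose an integer $w$ with $\Pr[N(w)<1/p]\le\eps/4$. With $K$ as in \eqref{eq:small}, put
\[
D=4K(w,\eps/4),\qquad t_0=w+3\lceil D\rceil,\qquad w'=w+2t_0,\qquad D'=4K(w',\eps/4).
\]
Call $v$ \emph{good} if $h_v\le w$, $d_{X_w}(v)\le D$, $d_{X_{w'}}(v)\le D'$, and $v$ and all its neighbors have degree at most $1.1\Delta$. The expected number of vertices that violate the last condition is $O(n\Delta e^{-c\Delta})$, which is $o(1/p)$ as $\Delta\to\infty$. When $|X_w|<n/2$, all vertices of margin at most $w$ lie in $X_w$. So, with probability at least $1-\eps$, the event $\cP$ holds, $|X_{w'}|\le n/100$, and there are at least $1/(4p)$ good vertices. Let $\cF$ be the set of graphs with these properties and with $N(0)\le m$.

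Let $G\in\cF$ and $X=X_w(G)$. Let $v$ be good, and let $\Gamma$ be its set of neighbors in $X$. Form $G'$ by adding three edges across $\Pi^*(G)$ at each vertex of $\Gamma$, and $h_v$ edges from $v$ to its own side. The other endpoints of these $t=h_v+3|\Gamma|\le t_0$ edges are to be distinct and outside $X$. By \eqref{eq:hX} and the degree condition, each vertex of $\Gamma\cup\{v\}$ has at most $0.3n$ neighbors on either side. So there are at least $n/10$ choices for each endpoint.

We claim that $\Pi^*(G)$ is a maximum cut of $G'$, and that $v$ is \emph{free} in $G'$, meaning that moving $v$ in any maximum cut gives another maximum cut. Let $\gap'(T)$ be $J(T,V\setminus T)$, computed in $G'$ with respect to $\Pi^*(G)$. If $\gap(T)>w$, then $\gap'(T)>0$, because at most $w$ changes were unfavorable. Otherwise we may assume $T\subseteq X$, and then
\[
\gap'(T)=\gap(T\setminus\{v\})+3|T\cap\Gamma|-2\cdot1[v\in T]\,J(\{v\},T\cap\Gamma).
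\]
This is non-negative. It vanishes exactly when $T\cap\Gamma=\emptyset$ and $\gap(T\setminus\{v\})=0$, whether or not $v\in T$. This proves the claim. In particular, $\mu(G')\ge2$.

Now we reconstruct the choices from $G'$. A free vertex of $G'$ either had margin zero in $G$ or meets a new edge. So there are at most $m+2t_0$ candidates for $v$. By \eqref{eq:nest}, $X\subseteq X_{w+t_0}(G')\subseteq X_{w'}(G)$. Hence $\Gamma$ is a subset of the at most $D'+w$ neighbors of $v$ in $X_{w+t_0}(G')$, which leaves $O(1)$ candidates for $\Gamma$. Given $v$, $\Gamma$ and $t$, there are at most $(2\Delta)^t$ candidates for the new edges. The probability of $G'$ is at least $p^t$ times that of $G$. Double counting for each $t\le t_0$ gives $\Pr[\cF]/(4p)\lesssim(m+1)\Pr[\mu\ge2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:tails}(b). For the lower bounds, let $I$ be an independent set of fewer than $n/2$ vertices of margin zero. By \eqref{eq:gap}, all subsets of $I$ have gap zero, so each of the three parameters is at least $|I|$. It suffices to find such a set of size at least $c/p$, where $c=c(\eps)$. We may assume that $p$ is small in terms of $\eps$.

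Suppose that $\Delta$ is large in terms of $\eps$. Proposition~\ref{prop:zero} gives a $c'>0$ such that $N(0)\ge c'/p$ with probability at least $1-\eps/2$. By \eqref{eq:small}, with probability at least $1-\eps/2$ the vertices of margin zero lie in $X_0$ and span $O(1/p)$ edges. Tur\'an's theorem then provides $I$. If $\Delta\ge1$ is bounded, then a.a.s.\ there are at least $cn\ge c/p$ isolated vertices, and we take $I$ among these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $q=\Pr[\mu\ge2]$. A graph with a unique maximum cut has $N(0)=0$. So Proposition~\ref{prop:zero}, with $m=0$ and $\eps=1/2$, gives $1-q\le1/2+Cq$. Thus $q$ is bounded away from zero.

For the other bound, by Theorem~\ref{thm:tails}(b) there are constants $t$ and $t'$, depending on $p$, such that the following hold with probability at least $1/2$: the event $\cP$, all degrees are at most $1.1\Delta$, $|X_0|\le t$, and $|X_t|\le t'$. In such a graph $G$, join each vertex of $X_0$ by a new edge across $\Pi^*$ to a vertex outside $X_0$. There are at least $(n/10)^{|X_0|}$ ways to do this. Every non-empty subset of $X_0$ now has positive gap, so the resulting graph $G'$ has a unique maximum cut. The changes were favorable, so $X_t(G')\subseteq X_t(G)$, and \eqref{eq:nest} then gives $X_0(G)\subseteq X_t(G')$. Hence, for each $i\le t$, a given $G'$ arises in at most $2^{t'}n^i$ ways from graphs with $|X_0|=i$. It follows that $1/2\le(t+1)2^{t'}(10/p)^t\Pr[\mu=1]$.
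\end{proof}

\end{document}
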